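\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pot}[1]{\langle #1\rangle}

\begin{document}

\title{Mean field limit of interacting filaments under sharp conditions on the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ curves in $\R^d$ interacting through a matrix kernel $K$. Bessaih, Coghi and Flandoli proved a mean field limit for $K$ of class $C^3_b$. We determine the moduli of continuity for which their theorem is true. With arbitrary weights, it holds for all kernels whose gradient has modulus $\omega$ if and only if $\int_0^1 dr/\sqrt{r\omega(r)}=\infty$, and then on the whole lifespan of the limit. For closed curves, or weights $1/N$, it holds locally in time for all bounded Lipschitz kernels, and every weaker modulus admits a counterexample. We also treat general singular kernels with $|DK(x)|\lesssim|x|^{-a}$ near the origin, for all $a<d$. For $a>1$ the cut-off length need only satisfy $N\delta_N^{a-1}\to\infty$, and a finite time blow-up shows that this is optimal when $d\ge3$. Homogeneous kernels with $a=d\geq3$ are covered when $\delta_N\ge N^{-1/(d-1)+\eps}$.
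\end{abstract}

\section{Introduction}

For point particles obeying $\dot X^i=\frac1N\sum_j b(X^i-X^j)$, Dobrushin's theorem \cite{Dob} gives the convergence of the empirical measure as soon as $b$ is bounded and Lipschitz. An Osgood modulus of continuity is in fact enough, see \cite{IS}. For well distributed initial positions, Hauray \cite{Hau} obtained the limit for singularities weaker than the Coulomb one.

Bessaih, Coghi and Flandoli \cite{BCF1} replaced the points by curves $\gamma^{i,N}_t:[0,1]\to\R^d$, called filaments, with weights $\alpha^N_i$ and dynamics
\begin{equation}\label{fil}
\partial_t\gamma^{i,N}_t(\sigma)=\sum_{j=1}^N\alpha^N_j\int_0^1K\big(\gamma^{i,N}_t(\sigma)-\gamma^{j,N}_t(\sigma')\big)\,\partial_{\sigma'}\gamma^{j,N}_t(\sigma')\,d\sigma' .
\end{equation}
The empirical measure becomes the current $\xi^N_t=\sum_j\alpha^N_j[\gamma^{j,N}_t]$, where $[\gamma]$ denotes integration along $\gamma$. Their theorem assumes $K\in C^3_b(\R^d,\R^{d\times d})$ and the weak convergence of $\xi^N_0$. It states that, on a common interval of existence, $\xi^N_t$ converges to the solution of
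\begin{equation}\label{pde}
\partial_t\xi+\operatorname{div}(u\,\xi)=\xi\cdot\nabla u,\qquad u=K*\xi,
\end{equation}
and that each filament is asymptotically carried by $u$.

Our purpose is to find out which kernels are really allowed. Since filaments are stretched as well as transported, the answer differs from the one for particles. It has three parts.

First, with no assumption on the data beyond that of \cite{BCF1}, it is enough that $K$ and $DK$ be bounded and that $DK$ have a modulus of continuity $\omega$ with
\begin{equation}\label{osg}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
For large $N$ the filaments then exist, and converge, as long as the solution of \eqref{pde} exists (Theorem \ref{thmA}). For every $\omega$ violating \eqref{osg} the result is false (Theorem \ref{exA}). Thus $\omega(r)=r\log^2(1/r)$ is allowed, while $r\log^{2+\eps}(1/r)$ is not.

Second, suppose that the filaments are closed, or that $\sum_j|\alpha_j^N|$ is bounded. Then Dobrushin's own hypothesis suffices: for $K$ bounded and Lipschitz the limit holds on an explicit time interval, with a linear stability estimate (Theorem \ref{thmB}) and with rate $N^{-1/2}$ for independent data (Theorem \ref{chaos}). For every weaker modulus, including the Osgood ones, the limit can fail at all positive times (Theorem \ref{exB}).

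Third, for well distributed filaments the kernel may be singular, with $|DK(x)|\lesssim|x|^{-a}$ near $0$ for any $a<d$ (Theorem \ref{thmC} and Corollary \ref{spread}). No symmetry, sign or divergence condition is imposed. Closed filaments need no cut-off if $a<1$. If $a>1$, a cut-off at distance $\delta_N\gg N^{-1/(a-1)}$ is enough, far below the typical spacing $N^{-1/(d-1)}$ of the curves. For $d\ge3$ this threshold is optimal in our class of cut-offs and data (Theorem \ref{exC}). At the endpoint $a=d\geq3$, which contains the Biot--Savart kernel, we treat all smooth homogeneous kernels and independent closed filaments, with $\delta_N\ge N^{-1/(d-1)+\eps}$ (Theorem \ref{endpoint}). We make no claim of optimality for this last result. We also point out that the kernels in our counterexamples are not divergence free.

Let us describe the related literature and the ideas taken from it. The model comes from vortex filaments. For special regularizations of the Biot--Savart law, conservation of energy gives global solutions \cite{BG,BCF2}. In \cite{BCF2} smooth Euler flows are obtained by letting the regularization length $\delta$ vanish with $N$, using stability constants which grow at least exponentially in $1/\delta$. Energy methods, such as the one of \cite{Ser} for Coulomb particles, need a structure that a general $K$ does not have. Normal currents and the flat norm are classical \cite{Fed}. The well posedness of the \emph{linear} transport of normal currents by Lipschitz fields is due to Bonicatto, Del Nin and Rindler \cite{BDR,BD}; we include a proof because we need a weighted estimate. Conditions of the type \eqref{osg} were used for second order dynamics by Crippa, Inversi, Saffirio and Stefani \cite{CISS}. The range $a<d$ is the one of \cite{Hau}. At the endpoint we follow the scheme of consistency and $L^p$ stability used for vortex methods with data on a grid \cite{BM,Gre}.

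Section 2 introduces currents and the classes of kernels, and Section 3 deals with the linear equation. Section 4 proves continuous dependence and constructs maximal solutions of \eqref{pde}. The mean field results and propagation of chaos are in Section 5, and the counterexamples in Section 6.

\section{Preliminaries on currents and kernels}

Throughout, $d\ge2$. We fix an even smooth probability density $\rho$ supported in the unit ball, and write $\psi_\eps=\eps^{-d}\psi(\cdot/\eps)$ when $\psi$ is $\rho$ or one of its derivatives. The image of a measure $\nu$ under a map $\varphi$ is $\varphi_*\nu$.

\subsection{Generalities}

A \emph{current} is a finite $\R^d$-valued measure $\xi$ on $\R^d$, acting by $\xi(\theta)=\int\theta\cdot d\xi$. Its variation measure is $|\xi|$, its mass is $\M(\xi)=|\xi|(\R^d)$, and
\[
\|\xi\|=\sup\{\xi(\theta):\|\theta\|_\infty+\Lip(\theta)\le1\}.
\]
We write $\xi^N\rightharpoonup\xi$ if the masses are bounded and $\|\xi^N-\xi\|\to0$. This follows from convergence against all bounded continuous fields, by Prokhorov's theorem for signed measures \cite[Section 8.6]{Bog}. Mollifying the test fields, we see that
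\begin{itemize}
\item[(U)] if $\xi^N\rightharpoonup\xi$, then $\xi^N(\theta)\to\xi(\theta)$ uniformly on every bounded family of fields $\theta$ with a common modulus of continuity.
\end{itemize}

Set $d\theta=D\theta-D\theta^T$, $\varphi^*\theta=D\varphi^T(\theta\circ\varphi)$ and $\Lie_u\theta=D\theta\,u+Du^T\theta$. For smooth objects,
\begin{equation}\label{cartan}
\Lie_u\theta=d\theta\,u+\nabla(u\cdot\theta),\qquad d(\varphi^*\theta)=D\varphi^T(d\theta\circ\varphi)D\varphi .
\end{equation}
The absence of $D^2\varphi$ from the second formula is what will allow Lipschitz kernels.

The boundary of $\xi$ is the distribution $\partial\xi(f)=\xi(\nabla f)$. If it is a finite measure, $\xi$ is called \emph{normal} and we put $\mu_\xi=|\xi|+|\partial\xi|$. The flat norm is
\[
\F(\xi)=\sup\{\xi(\theta):\theta\in C_b^\infty,\ |\theta|\le1,\ |d\theta|\le1\}.
\]
For normal $\xi$ and $0<\eps\le1$ we have
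\begin{equation}\label{norms}
\|\xi\|\le2\F(\xi),\qquad \F(\xi)\le\eps\,\mu_\xi(\R^d)+C\eps^{-1}\|\xi\| .
\end{equation}
The first bound follows from $|d\theta|\le2\Lip(\theta)$. For the second, \eqref{cartan} with constant $u$ gives $|\xi(\theta-\theta*\rho_\eps)|\le\eps\mu_\xi(\R^d)$ when $|\theta|,|d\theta|\le1$, while $\Lip(\theta*\rho_\eps)\le C/\eps$.

A Lipschitz curve $\gamma$ defines the normal current $[\gamma](\theta)=\int_0^1\theta(\gamma)\cdot\gamma'd\sigma$ and the length measure $\lambda_\gamma=\gamma_*(|\gamma'|d\sigma)\ge|[\gamma]|$. The boundary of $[\gamma]$ has mass at most $2$, and vanishes if $\gamma$ is closed.

\subsection{Assumptions on the kernel}

A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The space $C^\omega_b$ consists of the bounded $f$ with $|f(x)-f(y)|\le C\omega(|x-y|)$, and $C^{1,\omega}_b$ of the bounded $f$ with $Df\in C_b^\omega$.

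For singular kernels, fix $a\in[0,d)$. Given $\delta\ge0$ and a positive measure $\nu$, let
\[
k_\delta(x)=\max\{1,(|x|+\delta)^{-a}\},\qquad\pot{\nu}_\delta=\sup_x\int k_\delta(x-y)\,\nu(dy).
\]
We write $K\in\K_\delta(L)$ if, for all $x\ne y$,
\[
|K(x)|\le Lk_\delta(x),\qquad|K(x)-K(y)|\le L|x-y|\,(k_\delta(x)+k_\delta(y)).
\]
For $a=0$ these are the bounded Lipschitz kernels, and $\pot\nu_\delta=\nu(\R^d)$. In general the condition implies $|DK|\le2Lk_\delta$ a.e. Conversely, it holds for some $L$ if $K$ is locally Lipschitz where $k_\delta$ is finite and $|K|+|DK|\le Ck_\delta$. Indeed, $x$ and $y$ are joined by a path of length at most $C|x-y|$ on which $|z|\ge\min(|x|,|y|)$.

\begin{lemma}\label{ker}
Let $K\in\K_\delta(L)$ and $0<\eps\le1$. The following hold with $C=C(d,a)$.

i) $K*\rho_\eps\in C_b^\infty\cap\K_{\delta+\eps}(CL)$ and $|K*\rho_\eps-K|\le CL\eps k_\delta$.

ii) If $\pot{|\xi|}_\delta<\infty$, then $\|K*\xi\|_\infty\le L\pot{|\xi|}_\delta$, $\Lip(K*\xi)\le2L\pot{|\xi|}_\delta$, and
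\begin{equation}\label{interp}
\|K*\xi\|_\infty\le\eps\Lip(K*\xi)+CL\eps^{-a}\F(\xi).
\end{equation}

iii) If $\varphi$ and $\varphi^{-1}$ are $\Lambda$-Lipschitz maps of $\R^d$ and $0<r\le\infty$, then
\[
\int_{B(\varphi(x),r)}k_\delta(\varphi(x)-z)\,\varphi_*\nu(dz)\le\Lambda^a\int_{B(x,\Lambda r)}k_\delta(x-y)\,\nu(dy).
\]
\end{lemma}

\begin{proof}
We have $k_\delta*\rho_\eps\le Ck_{\delta+\eps}$. For $|x|+\delta\ge2\eps$ this follows by comparing the integrand with $k_{\delta+\eps}(x)$. Otherwise the left side is at most $C\eps^{-d}\int_{B(0,3\eps)}k_0\le C\eps^{-a}$, since $a<d$. Averaging the inequalities which define $\K_\delta(L)$ now gives i), and integrating them gives the first two bounds of ii). For \eqref{interp}, compare $K*\xi$ with $(K*\rho_\eps)*\xi$ and use \eqref{norms}: the supremum and the Lipschitz constant of $K*\rho_\eps$ are at most $CL\eps^{-a}$. Part iii) follows from $k_\delta(z/\Lambda)\le\Lambda^ak_\delta(z)$.
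\end{proof}

\section{Linear current dynamics}

A \emph{drift} is a field $u\in C([0,T];C_b)$ with $\sup_t\Lip(u_t)<\infty$. Its flow from time $s$ to time $t\geq s$ is $\varphi_{s,t}$, and $\varphi_t=\varphi_{0,t}$. These maps and their inverses have Lipschitz constant at most
\[
\Lambda_t=\exp\int_0^t\Lip(u_s)\,ds .
\]
Primes and superscripts on $u$ are inherited by $\varphi$ and $\Lambda$. We work in two settings.
\begin{itemize}
\item[(A)] $u_t$ is bounded in some $C_b^{1,\omega}$, and $\sup_t\M(\xi_t)<\infty$.
\item[(B)] $u$ is any drift, the $\xi_t$ are normal, and $\sup_t\mu_{\xi_t}(\R^d)<\infty$. In accordance with \eqref{cartan}, $\xi(\Lie_u\theta)$ then means $\xi(d\theta\,u)+\partial\xi(u\cdot\theta)$.
\end{itemize}

\begin{definition}
A $\|\cdot\|$-continuous family $(\xi_t)$ is a solution with drift $u$ if
\begin{equation}\label{weak}
\xi_t(\theta)=\xi_0(\theta)+\int_0^t\xi_s(\Lie_{u_s}\theta)\,ds\qquad\text{for all }\theta\in C_b^\infty .
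\end{equation}
\end{definition}

\begin{proposition}\label{lin}
In both settings, each $\xi_0$ (normal in case (B)) gives a unique solution, denoted by $\xi_t=(\varphi_t)_\sharp\xi_0$. We have
\begin{equation}\label{push}
|\xi_t|\le\Lambda_t(\varphi_t)_*|\xi_0|,\qquad(\varphi_t)_\sharp[\gamma]=[\varphi_t\circ\gamma].
\end{equation}
In case (A), $\xi_t(\theta)=\xi_0(\varphi_t^*\theta)$. In case (B), $\partial\xi_t=(\varphi_t)_*\partial\xi_0$, and any second solution $\xi'$, with drift $u'$, satisfies
\begin{multline}\label{dual}
(\Lambda'_t)^{-2}|(\xi'_t-\xi_t)(\theta)|\le\F(\xi_0'-\xi_0)\max(\|\theta\|_\infty,\|d\theta\|_\infty)\\
+\int_0^t\!\!\int|u'_s-u_s|\,\Big(|d\theta|\circ\varphi'_{s,t}\;d|\xi_s|+|\theta|\circ\varphi'_{s,t}\;d|\partial\xi_s|\Big)ds .
\end{multline}
\end{proposition}

\begin{proof}
\textbf{Step 1} (duality). Let $\phi$ be the flow of $v=u'*\rho_\eps$, and $\theta_s=\phi_{s,t}^*\theta$. The map $s\mapsto\theta_s$ is $C^1$ with values in every $C^k_b$, and $\partial_s\theta_s=-\Lie_{v_s}\theta_s$. Hence \eqref{weak} yields
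\begin{equation}\label{duh}
\xi_t(\theta)=\xi_0(\theta_0)+\int_0^t\xi_s(\Lie_{u_s-v_s}\theta_s)\,ds,
\end{equation}
and likewise for $(\xi',u')$. By \eqref{cartan},
\[
|\theta_s|\le\Lambda'_t\,|\theta|\circ\phi_{s,t},\qquad|d\theta_s|\le(\Lambda'_t)^2\,|d\theta|\circ\phi_{s,t}.
\]
As $\eps\to0$, $v\to u'$ and $\phi\to\varphi'$ uniformly. In case (B), subtracting the two identities \eqref{duh} and passing to the limit gives \eqref{dual}, and hence uniqueness.

In case (A) take $u'=u$. Then $|u-v|\le C\eps$, $|Du-Dv|\le C\omega(\eps)$ and $|D^2v|\le C\omega(\eps)/\eps$. Differentiating the flow twice gives $|D\theta_s|\le C(1+\omega(\eps)/\eps)$. The integral in \eqref{duh} therefore tends to zero, and $\xi_t$ is determined by $\xi_0$.

\textbf{Step 2} (existence). In case (A), $\partial_t\varphi_t^*\theta=\varphi_t^*\Lie_{u_t}\theta$. Thus $\xi_0(\varphi_t^*\theta)$ defines a solution, which satisfies \eqref{push}. It also satisfies the formula for the boundary when $\xi_0$ is normal, because $\varphi_t^*\nabla f=\nabla(f\circ\varphi_t)$.

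In case (B), let $\xi^\eps$ be the solution with drift $u*\rho_\eps$. By \eqref{dual} it is Cauchy for $\F$, uniformly in $t$. The relations
\[
|\xi_t^\eps(\theta)|\le\Lambda_t\int|\theta|\circ\varphi^\eps_t\,d|\xi_0|,\qquad\xi^\eps_t(\nabla f)=\partial\xi_0(f\circ\varphi_t^\eps)
\]
pass to the limit, which is thus a normal current with the stated properties. By (U), \eqref{weak} passes to the limit too. Finally, $\varphi_t^\eps\circ\gamma\to\varphi_t\circ\gamma$ uniformly with bounded derivatives, so the currents of these curves converge.
\end{proof}

\section{Continuous dependence and maximal solutions}

A solution of \eqref{pde} is a solution with drift $u=K*\xi$. For $K\in C_b^{1,\omega}$ we use setting (A). For $K\in\K_\delta(L)$ we use setting (B), and require $\pot{\mu_{\xi_t}}_\delta$ to be locally bounded in time.

In the second case, \eqref{push} and Lemma \ref{ker} give
\begin{equation}\label{potb}
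\pot{|\xi_t|}_\delta\le\Lambda_t^{1+a}\pot{|\xi_0|}_\delta,\qquad\pot{\mu_{\xi_t}}_\delta\le\Lambda_t^{1+a}\pot{\mu_{\xi_0}}_\delta ,
\end{equation}
so that $\dot\Lambda\le2L\pot{|\xi_0|}_\delta\Lambda^{2+a}$. For a Lipschitz kernel, in either setting, we have $\dot\Lambda\le\Lip(K)\M(\xi_0)\Lambda^2$. As long as the brackets are positive, we obtain respectively
\begin{equation}\label{apriori}
\Lambda_t\le\big(1-2(1+a)L\pot{|\xi_0|}_\delta\,t\big)^{-1/(1+a)},\qquad\Lambda_t\le\big(1-\Lip(K)\M(\xi_0)\,t\big)^{-1}.
\end{equation}

In the next two lemmas $\xi,\xi'$ solve \eqref{pde} with kernels $K,K'$ on an interval $[0,t_0]\subset[0,T]$, and $\Lambda_{t_0},\Lambda'_{t_0}\le R$. The constants do not depend on $t_0$.

\subsection{Arbitrary currents}

\begin{lemma}\label{stabA}
Assume \eqref{osg}. Let $\M(\xi_0)$, $\M(\xi_0')$ and the $C_b^{1,\omega}$ norms of $K,K'$ be at most $R$, and let $\eps>0$ satisfy
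\[
\|K'-K\|_{C_b^1}+\sup_t\|K*(\varphi_t)_\sharp(\xi_0'-\xi_0)\|_{C_b^1}\le\eps .
\]
Then $\|\varphi_t'-\varphi_t\|_{C^1_b}+\|u'_t-u_t\|_{C^1_b}\le\Psi(\eps)$, where $\Psi$ depends only on $d,\omega,R,T$ and $\Psi(0+)=0$.
\end{lemma}

\begin{proof}
Let $p(t)=\|\varphi'_t-\varphi_t\|_\infty$ and $q(t)=\|D\varphi'_t-D\varphi_t\|_\infty$. Up to an error $C\eps$ in $C^1_b$, the difference $u'_t(x)-u_t(x)$ equals
\[
\int\big[K(x-\varphi'_t(y))D\varphi'_t(y)-K(x-\varphi_t(y))D\varphi_t(y)\big]\,\xi_0'(dy).
\]
Hence
\[
\|u'_t-u_t\|_\infty\le C(\eps+p+q),\qquad\|Du'_t-Du_t\|_\infty\le C(\eps+\omega(p)+q).
\]
Both drifts are bounded in $C_b^{1,\omega}$. The equations for the flows and for their gradients then give
\[
p(t)\le C\int_0^t(\eps+p+q),\qquad q(t)\le C\int_0^t(\eps+\omega(p)+q).
\]
Applying Gronwall's lemma to each inequality, we find $q(t)\le C(\eps+\int_0^t\omega(p))$ and
\[
p(t)\le P(t):=C_1\Big(\eps+\int_0^t\!\!\int_0^s\omega(p(\tau))\,d\tau\,ds\Big).
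\]
Now $\ddot P\le C_1\omega(P)$, $\dot P\ge0$ and $\dot P(0)=0$. Multiplying by $\dot P$ and integrating gives $\dot P^2\le2C_1P\omega(P)$, whence
\[
\int_{C_1\eps}^{P(t)}\frac{dr}{\sqrt{r\omega(r)}}\le\sqrt{2C_1}\,T .
\]
By \eqref{osg}, $P\to0$ uniformly as $\eps\to0$. The same follows for $p$, $q$ and $\|u'-u\|_{C^1_b}$.
\end{proof}

\subsection{Normal currents}

\begin{lemma}\label{stabB}
Let $\delta\le\delta'$, $K\in\K_\delta(L)$, $K'\in\K_{\delta'}(L)$ and $|K'-K|\le hk_\delta$. Assume $\pot{\mu_{\xi_0}}_\delta\le R$ and $\pot{|\xi'_0|}_{\delta'}\le R$, and set $e=\F(\xi'_0-\xi_0)+h$. Then, with $C=C(d,a,L,R,T)$,
\[
\F(\xi'_t-\xi_t)\le Ce,\qquad\|u'_t-u_t\|_\infty+\|\varphi'_t-\varphi_t\|_\infty\le C\big(e+e^{1/(1+a)}\big).
\]
\end{lemma}

\begin{proof}
Write $u'_s-u_s=K'*(\xi'_s-\xi_s)+(K'-K)*\xi_s$. By \eqref{potb}, the last term is bounded by $Ch$. For a Borel field $g$ with $|g|\le1$, Fubini's theorem gives
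\[
\int g\cdot K'*(\xi'_s-\xi_s)\,d\mu_{\xi_s}=(\xi'_s-\xi_s)(\theta),\qquad\theta(y)=\int K'(x-y)^Tg(x)\,\mu_{\xi_s}(dx).
\]
Since $k_{\delta'}\le k_\delta$, we have $\|\theta\|_\infty+\Lip(\theta)\le3L\pot{\mu_{\xi_s}}_\delta\le C$. Therefore
\[
\int|u'_s-u_s|\,d\mu_{\xi_s}\le C\big(\F(\xi'_s-\xi_s)+h\big).
\]
Inserting this in \eqref{dual} and using Gronwall's lemma proves the first bound. The field $K'*(\xi_t'-\xi_t)$ has Lipschitz constant at most $C$. Thus \eqref{interp} with $\eps=\min(1,e^{1/(1+a)})$ gives the bound on the drifts (let $\eps\to0$ if $e=0$). Gronwall's lemma gives the bound on the flows.
\end{proof}

\subsection{Maximal solutions}

\begin{theorem}\label{wp}
Assume either that $K\in C_b^{1,\omega}$ with \eqref{osg} and $\xi_0$ is any current, or that $K\in\K_\delta(L)$ and $\xi_0$ is normal with $\pot{\mu_{\xi_0}}_\delta<\infty$. Then \eqref{pde} has a unique maximal solution, on an interval $[0,T_*)$. If $T_*<\infty$, then $\Lambda_t\to\infty$ as $t\uparrow T_*$.
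\end{theorem}

\begin{proof}
Uniqueness follows from Lemmas \ref{stabA} and \ref{stabB}. For existence let $K^\eps=K*\rho_\eps$. The equation
\[
\partial_t\varphi^\eps_t(x)=\int K^\eps\big(\varphi^\eps_t(x)-\varphi^\eps_t(y)\big)D\varphi^\eps_t(y)\,\xi_0(dy),\qquad\varphi_0^\eps=\mathrm{id},
\]
is an ODE for $\varphi^\eps-\mathrm{id}\in C^1_b$, whose right side is Lipschitz on bounded sets. It yields a solution $\xi^\eps$ of \eqref{pde} with kernel $K^\eps$ as long as $D\varphi^\eps$ stays bounded. By \eqref{apriori} and Lemma \ref{ker}, $\Lambda^\eps\le2$ on an interval $[0,\tau]$. Here $\tau$ depends only on $K$ and on a bound for $\M(\xi_0)$, respectively $\pot{|\xi_0|}_\delta$.

By Lemmas \ref{stabA} and \ref{stabB}, the $u^\eps$ converge uniformly to a drift $u$. Let $\xi$ be the solution with this drift. In the first case $\varphi^\eps-\varphi\to0$ in $C^1_b$, so $K^\eps*\xi^\eps\to K*\xi$. In the second case $\F(\xi_t^\eps-\xi_t)\to0$ by \eqref{dual}, and Lemma \ref{ker} gives the same conclusion. Thus $u=K*\xi$.

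If $T_*<\infty$ and $\Lambda$ were bounded, \eqref{push} and \eqref{potb} would let us restart near $T_*$ with a fixed $\tau$, contradicting maximality.
\end{proof}

\section{Filaments and their mean field limit}

\subsection{Filaments as solutions of the PDE}

We allow the kernel in \eqref{fil} to be a cut-off $K_N$ of $K$; unless otherwise stated, $K_N=K$. Given Lipschitz initial curves, let $\xi^N$ be the maximal solution with kernel $K_N$ and datum $\xi^N_0=\sum_j\alpha_j^N[\gamma_0^{j,N}]$, and let $T^N_*$ be its lifespan. By \eqref{push}, the curves $\gamma^{i,N}_t=\varphi^N_t\circ\gamma_0^{i,N}$ solve \eqref{fil} and their current is $\xi^N_t$.

Conversely, take a solution of \eqref{fil} which is locally Lipschitz in $(t,\sigma)$. If $K_N$ is not Lipschitz, assume also that its current has the locally bounded potential required in Section 4. The curves are then carried by the drift they generate, so by \eqref{push} and Theorem \ref{wp} they coincide with the curves above.

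Let $\xi$ be the solution of \eqref{pde} with datum $\xi_0$, flow $\varphi$ and lifespan $T_*$. The filaments driven by the mean field are $\bar\gamma^{i,N}_t=\varphi_t\circ\gamma_0^{i,N}$, and their current is $\bar\xi^N_t=(\varphi_t)_\sharp\xi_0^N$.

\begin{definition}
The mean field limit holds on $[0,T]$ if $T<T_*$, $T<T_*^N$ for all large $N$, and
\[
\mathcal E_N:=\sup_{t\le T}\|\xi^N_t-\xi_t\|+\max_i\sup_{t\le T,\,\sigma}|\gamma^{i,N}_t(\sigma)-\bar\gamma^{i,N}_t(\sigma)|\longrightarrow0 .
\]
\end{definition}

We shall repeatedly use a continuation argument. Given $\Gamma\geq0$, let
\[
T_N=\sup\{t<\min(T,T_*^N):\log\Lambda^N_t\le\Gamma+1\}.
\]
By Theorem \ref{wp}, $T_N<T^N_*$. If $T_N<T$, then $\log\Lambda^N_{T_N}=\Gamma+1$. Hence $T_N=T$ for large $N$ provided that
\begin{equation}\label{cont}
\limsup_{N\to\infty}\int_0^{T_N}\Lip(u^N_t)\,dt\le\Gamma .
\end{equation}

\subsection{Mean field results}

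\begin{theorem}\label{thmA}
Let $K\in C_b^{1,\omega}$ with \eqref{osg}, and let $\xi^N_0\rightharpoonup\xi_0$. Then the mean field limit holds on $[0,T]$ for every $T<T_*$. Moreover $\sup_{t\le T}\|\varphi^N_t-\varphi_t\|_{C_b^1}\to0$.
\end{theorem}

\begin{proof}
By Gronwall's lemma, $D\varphi_t$ is bounded in $C_b^\omega$ for $t\le T$. The functions
\[
y\mapsto D^jK(x-\varphi_t(y))D\varphi_t(y),\qquad j=0,1,\quad x\in\R^d,\quad t\le T,
\]
are therefore bounded and have a common modulus. By (U), $K*(\varphi_t)_\sharp(\xi_0^N-\xi_0)\to0$ in $C_b^1$, uniformly in $t$. Take $\Gamma=\log\Lambda_T$. Lemma \ref{stabA} shows that $u^N-u$ and $\varphi^N-\varphi$ tend to $0$ in $C^1_b$, uniformly on $[0,T_N]$. So \eqref{cont} holds and the curves converge. Finally, $\|\xi_t^N-\bar\xi^N_t\|\le C\|\varphi_t^N-\varphi_t\|_{C_b^1}$, and $\sup_t\|\bar\xi^N_t-\xi_t\|\to0$ by (U) applied to the fields $\varphi_t^*\theta$.
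\end{proof}

In the rest of this subsection we assume
\begin{equation}\label{bdry}
\xi^N_0\rightharpoonup\xi_0,\qquad\sup_N|\partial\xi_0^N|(\R^d)<\infty .
\end{equation}
The second condition holds for closed filaments with any weights, and for any filaments if $\sum_j|\alpha^N_j|$ is bounded. It implies that $\xi_0$ is normal and, by \eqref{norms}, that $\F(\xi^N_0-\xi_0)\to0$.

\begin{theorem}\label{thmB}
Let $K$ be bounded and Lipschitz. Assume \eqref{bdry} and $\M(\xi_0^N)\le m$. Then the mean field limit holds on $[0,T]$ whenever $\Lip(K)\,mT<1$, and
\[
\mathcal E_N\le C\,\F(\xi_0^N-\xi_0).
\]
If $DK$ is uniformly continuous, the same is true for every $T<T_*$ and large $N$.
\end{theorem}

\begin{proof}
For the first claim, \eqref{apriori} and Theorem \ref{wp} give existence on $[0,T]$ with $\Lambda$ and $\Lambda^N$ uniformly bounded. Lemma \ref{stabB} then applies with $a=0$. For the second, take $\Gamma=\log\Lambda_T$ and apply that lemma on $[0,T_N]$. By (U), $Du^N-Du=DK*(\xi^N-\xi)\to0$ uniformly there, which gives \eqref{cont}.
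\end{proof}

Let now $K\in\K_0(L)$. An \emph{admissible cut-off} is a sequence $K_N$ such that
\[
K_N\in\K_{\delta_N}(L),\qquad|K_N-K|\le L\delta_Nk_0,\qquad0\le\delta_N\to0 .
\]
When $\delta_N=0$ and $a>0$ we require the filaments to be closed. The cut-off is \emph{regular} if, for each $r>0$, $DK$ is uniformly continuous on $\{|x|>r\}$ and $DK_N\to DK$ in $L^\infty$ there. For example, let $K$ be smooth off the origin and homogeneous of degree $1-a\le0$. By Lemma \ref{ker}, $K*\rho_{\delta_N}$ is then admissible and regular for a suitable $L$.

\begin{theorem}\label{thmC}
Let $0\le a<d$ and let $K_N$ be an admissible cut-off of $K\in\K_0(L)$. Assume \eqref{bdry}, $\pot{\mu_{\xi_0}}_0<\infty$ and $\pot{|\xi^N_0|}_{\delta_N}\le m$.

i) The mean field limit holds on $[0,T]$ whenever $2(1+a)LmT<1$, and for large $N$
\[
\mathcal E_N\le C\big(\F(\xi^N_0-\xi_0)+\delta_N\big)^{1/(1+a)} .
\]

ii) The same is true for every $T<T_*$ if the cut-off is regular and
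\begin{equation}\label{kato}
\lim_{r\to0}\limsup_{N\to\infty}J_N(r)=0,\qquad J_N(r):=\sup_x\int_{B(x,r)}k_{\delta_N}(x-y)\,|\xi_0^N|(dy).
\end{equation}
\end{theorem}

\begin{proof}
By lower semicontinuity $\pot{|\xi_0|}_0\le m$. Part i) thus follows from \eqref{apriori}, Theorem \ref{wp} and Lemma \ref{stabB}, with $\delta=0$ and $\delta'=\delta_N$.

For ii), let $R_0=\sup_{t\le T}\pot{|\xi_t|}_0$, $\Gamma=2LR_0T$ and $\bar\Lambda=e^{\Gamma+1}$. Lemma \ref{stabB} gives the stated estimate on $[0,T_N]$, so it remains to check \eqref{cont}. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B(0,r)$ and supported in $B(0,2r)$. Almost everywhere,
\[
Du^N_t=(\chi DK_N)*\xi^N_t+((1-\chi)DK_N)*\xi_t^N .
\]
By \eqref{push} and Lemma \ref{ker} iii), the first term is at most $2L\bar\Lambda^{1+a}J_N(2\bar\Lambda r)$. By regularity and (U), the second differs from $((1-\chi)DK)*\xi_t$ by $o(1)$ in $L^\infty$, uniformly for $t\le T_N$. This last field is bounded by $2LR_0$. Letting $N\to\infty$ and then $r\to0$ gives \eqref{cont}.
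\end{proof}

We now translate the hypotheses into a condition on $\delta_N$. Let $\lambda^N=\sum_j|\alpha^N_j|\lambda_{\gamma_0^{j,N}}$. We call the filaments \emph{well distributed} if, for some $A$, some $\beta>a$ and all large $N$,
\begin{equation}\label{S}
\lambda^N(\R^d)\le A,\qquad\lambda^N(B(x,r))\le A\Big(r^\beta+\frac rN\Big)\quad(x\in\R^d,\ 0<r\le1).
\end{equation}
The term $r/N$ is the contribution of one curve of weight $1/N$.

\begin{corollary}\label{spread}
Assume \eqref{S} and let $\kappa_N=\frac1N\int_0^1(s+\delta_N)^{-a}ds$. If $\kappa_N$ is bounded, then $\pot{|\xi_0^N|}_{\delta_N}$ is bounded for large $N$, as required in Theorem \ref{thmC} i). If $\kappa_N\to0$, then \eqref{kato} holds too.
\end{corollary}

\begin{proof}
Decomposing $B(x,r)$ into dyadic annuli gives, for $r\le1$,
\[
J_N(r)\le C\sum_{n\ge0}(2^{-n}r+\delta_N)^{-a}\Big((2^{-n}r)^\beta+\frac{2^{-n}r}N\Big)\le C(r^{\beta-a}+\kappa_N).
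\]
Moreover $\pot{|\xi_0^N|}_{\delta_N}\le J_N(1)+A$.
\end{proof}

The condition $\kappa_N\to0$ is automatic if $a<1$. It reads $\log(1/\delta_N)=o(N)$ if $a=1$, and $N\delta_N^{a-1}\to\infty$ if $a>1$.

\subsection{Propagation of chaos}

Let $\alpha_j^N=1/N$, and let $\gamma_0^{i,N}=\gamma_0^i$ be independent copies of a random $C^1$ curve $\gamma$ of length at most $A$. Put $\xi_0=\E[\gamma]$, the mean of the current $[\gamma]$. Then \eqref{bdry} holds almost surely. To see this, apply the strong law of large numbers to the positive and negative parts of the components of $[\gamma]$, on a countable convergence determining class.

The curves $\bar\gamma^i$ are independent and identically distributed, and by linearity and uniqueness their mean current is $\xi_t$. So the mean field limit implies that any fixed number of filaments converge, uniformly in $(t,\sigma)$, to independent ones. For singular kernels we assume
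\begin{equation}\label{H}
\lambda_\gamma(B(x,r))\le Ar\ \text{ for all }x,r\text{, a.s.},\qquad\E\big(\lambda_\gamma+|\partial[\gamma]|\big)\le A\,dx .
\end{equation}

\begin{lemma}\label{chern}
Under \eqref{H} there is $C_0$ such that, for $0<r\le1$ and $s\ge1$,
\[
\mathbb P\Big(\sup_x\lambda^N(B(x,r))>\frac{2Ars}N\Big)\le\frac{C_0N}r\Big(\frac{C_0Nr^{d-1}}s\Big)^{s-1}.
\]
For every $\beta\in(1,d)$, \eqref{S} holds almost surely, with a larger constant $A$.
\end{lemma}

\begin{proof}
Every $B(x,r)$ lies in a ball $B(z,2r)$ with $z\in(r/\sqrt d)\mathbb Z^d$. The variables $X_i=\lambda_{\gamma_0^i}(B(z,2r))/(2Ar)$ are independent and lie in $[0,1]$. The means $m_z=N\E X_1$ satisfy $m_z\le CNr^{d-1}$ and $\sum_zm_z\le CN/r$. Summing Chernoff's bound $\mathbb P(\sum_iX_i\ge s)\le(em_z/s)^s$ over $z$ gives the first claim.

Now take $s=1+s_0+2C_0Nr^{\beta-1}$. The probability is at most
\[
C_0Nr^{(d-\beta)s_0-1}\,2^{-2C_0Nr^{\beta-1}}\le CN^{-2}r^{(d-\beta)s_0-1-3(\beta-1)} .
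\]
For $s_0$ large this is summable over $N$ and dyadic $r\le1$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{theorem}\label{chaos}
i) If $K$ is bounded and Lipschitz and $\Lip(K)AT<1$, the mean field limit holds almost surely on $[0,T]$, and
\[
\sup_{i,\sigma}\E\sup_{t\le T}|\gamma_t^{i,N}(\sigma)-\bar\gamma^i_t(\sigma)|\le CN^{-1/2}.
\]

ii) Let $0\le a<d$, let $K_N$ be a regular admissible cut-off of $K\in\K_0(L)$ with $\kappa_N\to0$, and assume \eqref{H}. Then almost surely the mean field limit holds on $[0,T]$ for every $T<T_*$.
\end{theorem}

\begin{proof}
In ii), $\mu_{\xi_0}$ has a bounded density, so $\pot{\mu_{\xi_0}}_0<\infty$. The claim follows from Lemma \ref{chern}, Corollary \ref{spread} and Theorem \ref{thmC}.

In i), convergence follows from Theorem \ref{thmB}, and $\Lambda^N_T$ has a deterministic bound. For the rate we use the classical coupling argument \cite{Szn}. Let $z_t=K*(\bar\xi^N_t-\xi_t)$. Conditionally on $\gamma_0^i$, the vector $z_t(\bar\gamma^i_t(\sigma))$ is the average of $N$ bounded terms, of which $N-1$ are independent and centred. The conditional mean of its modulus is thus at most $CN^{-1/2}$. Consequently $\E\int|z_t|\,d\mu_{\bar\xi^N_t}\le CN^{-1/2}$. We also have
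\[
|u^N_t-u_t|\le C\F(\xi^N_t-\bar\xi^N_t)+|z_t| .
\]
Hence \eqref{dual} for the pair $\bar\xi^N,\xi^N$ and Gronwall's lemma give $\E\F(\xi^N_t-\bar\xi^N_t)\le CN^{-1/2}$. It remains to use
\[
|\gamma^{i,N}_t(\sigma)-\bar\gamma^i_t(\sigma)|\le\Lambda^N_T\int_0^T|u_s^N-u_s|(\bar\gamma_s^i(\sigma))\,ds .\qedhere
\]
\end{proof}

At the endpoint $a=d$ the function $k_0$ is not locally integrable. We replace Lemma \ref{ker} by the Calder\'on--Zygmund theorem \cite{Ste}: if $K$ is smooth off the origin and homogeneous of degree $1-d$, then $g\mapsto D(K*g)$ is bounded on $L^q$ for $1<q<\infty$.

\begin{theorem}\label{endpoint}
Let $d\ge3$, let $K$ be smooth off the origin and homogeneous of degree $1-d$, and let $\gamma$ be closed and satisfy \eqref{H}. Let $\xi$ be a solution on $[0,T]$ with datum $\xi_0$, whose drift $u$ equals $K*\xi$ and is bounded in the H\"older space $C_b^{1,\eta}$ for some $\eta\in(0,1)$. Take $K_N=K*\rho_{\delta_N}$, where $\delta_N\to0$ and $N\delta_N^{d-1+\eps}\ge1$ for some $\eps>0$. Then $\mathbb P(T_*^N>T)\to1$ and $\mathcal E_N\to0$ in probability.
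\end{theorem}

\begin{proof}
Write $\delta=\delta_N$. Fix $p$ so large that $d/p<\eta$ and $(1+\eps/3)(1-2/p)>1+d/p$, and set $\|f\|_*=\sum_{j=0}^2\delta^j\|D^jf\|_{L^p}$. Call a measure $\nu$ \emph{diffuse} if $\nu(\R^d)\le C$ and $\nu(B(x,\delta))\le C\delta^d$ for all $x$. Morrey's inequality on cubes of side $\delta$ gives, for diffuse $\nu$,
\begin{equation}\label{morrey}
\|f\|_{C_b^1}\le C\delta^{-1-d/p}\|f\|_*,\qquad\|f\|_{L^p(\nu)}\le C\|f\|_* .
\end{equation}
By Lemma \ref{chern} with $r=\delta$ and $s=1+2C_0N\delta^{d-1}$, the measure $\lambda^N$ is diffuse with probability tending to one. Decompose $u^N-u=v+z+b$, where
\[
v=K_N*(\xi^N-\bar\xi^N),\qquad z=K_N*(\bar\xi^N-\xi),\qquad b=u*\rho_\delta-u .
\]
Since $\rho$ is even, $\|b_t\|_\infty+\delta\|Db_t\|_\infty\le C\delta^{1+\eta}$. Each component of $\delta^jD^jK_N$ has the form $K*\psi_\delta$, with $\psi$ a derivative of $\rho$ of order $j$, and $|K*\psi_\delta(x)|\le C(|x|+\delta)^{1-d}$.

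\textbf{Step 1} (consistency). Let $Y=(K*\psi_\delta)*[\bar\gamma^1_t](x)$ and $I_q=\int(|x-y|+\delta)^{-q}\lambda_{\bar\gamma_t^1}(dy)$. The curve $\bar\gamma^1_t$ satisfies \eqref{H} with another constant. Hence
\[
I_{d-1}\le C\delta^{2-d},\qquad I_{d-2}\le C\delta^{3-d}|\log\delta|,\qquad\E I_d\le C|\log\delta| .
\]
We have $|Y|\le CI_{d-1}$ and $|Y|^2\le CI_{d-2}I_d$. Minkowski's inequality gives $\int|Y|^2dx\le C\delta^{2-d}$. Using $1/N\le\delta^{d-1+\eps}$, we obtain
\[
\frac{\sup|Y|}N+\Big(\frac{\E|Y|^2}N\Big)^{1/2}\le C\delta^{1+\eps/3},\qquad\int\frac{\E|Y|^2}N\,dx\le C .
\]
By Rosenthal's inequality \cite{Ros}, the $p$-th moment of the centred average of $N$ independent copies of $Y$ is at most
\[
C\big(N^{-1}\E|Y|^2\big)^{p/2}+CN^{1-p}\E|Y|^p\le C\,N^{-1}\E|Y|^2\,\delta^{(1+\eps/3)(p-2)} .
\]
Integrating in $x$ gives $\E\|z_t\|_*^p\le C\delta^{(1+\eps/3)(p-2)}$. By the choice of $p$, the variable $Z=\delta^{1+\eta}+\int_0^T\|z_t\|_*dt$ satisfies $\delta^{-1-d/p}\E Z\to0$.

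\textbf{Step 2} (stability). Take $\Gamma=\log\Lambda_T$ and $t\le T_N$, and suppose that $\lambda^N$ is diffuse. Then $|\bar\xi^N_s|$ and $\nu_s=(\varphi^N_{s,t})_*|\bar\xi_s^N|$ are diffuse as well, because the flows are uniformly bi-Lipschitz. For $g\in C_c^\infty$ let $\theta(y)=\int(K*\psi_\delta)(x-y)^Tg(x)\,dx$. By the Calder\'on--Zygmund theorem, $D\theta=\psi_\delta(-\,\cdot)*G$ with $\|G\|_{L^{p'}}\le C\|g\|_{L^{p'}}$. Jensen's inequality and diffuseness give $\|d\theta\|_{L^{p'}(\nu_s)}\le C\|g\|_{L^{p'}}$.

The currents $\xi^N$ and $\bar\xi^N$ have no boundary and the same initial value. Thus \eqref{dual} and H\"older's inequality yield
\[
\Big|\int g\cdot(K*\psi_\delta)*(\xi^N_t-\bar\xi^N_t)\,dx\Big|\le C\|g\|_{L^{p'}}\int_0^t\|u_s^N-u_s\|_{L^p(|\bar\xi^N_s|)}\,ds .
\]
By duality and \eqref{morrey}, $\|v_t\|_*\le CZ+C\int_0^t\|v_s\|_*ds$, and so $\|v_t\|_*\le CZ$. Using \eqref{morrey} again,
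\[
\int_0^{T_N}\|u^N_t-u_t\|_{C^1_b}\,dt\le C\delta^{-1-d/p}Z ,
\]
which tends to zero in probability. The continuation argument gives $\mathbb P(T_N=T)\to1$. Gronwall's lemma gives the convergence of the flows, and \eqref{dual} that of the currents.
\end{proof}

\section{Optimality of the assumptions}

In the first two examples the curves lie in the plane spanned by $e_1,e_2$.

\subsection{The integral condition}

\begin{theorem}\label{exA}
Let $\omega$ be a modulus for which \eqref{osg} fails. There are a compactly supported $K\in C_b^{1,\omega}$, a time $t_0>0$ and $C^1$ solutions of \eqref{fil} on $[0,t_0]$ such that $\xi^N_0\rightharpoonup\xi_0$, but $\xi^N_t$ has no weak limit for any $t\in(0,t_0]$.
\end{theorem}

\begin{proof}
Let $g(r)=\omega(\max(r,0))$, let $G$ be a primitive of $g$, and set $h(x,y)=\frac12(G(x+y)-G(x-y))$. Then $h$ is odd in $y$, $Dh$ has modulus $C\omega$, and $\partial_yh=\frac12(g(x+y)+g(x-y))$. Using smooth cut-offs, choose $K$ with
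\[
K(z)v=\begin{cases}v_2\,e_1,&z\in B(0,1),\\ v_2\,h(z_1-5,z_2)\,e_2,&z\in B(5e_1,1),\\0,&z\in B(-5e_1,1).\end{cases}
\]
For small $\eps$, consider two segments oriented by $e_2$, each of weight $1/(2\eps)$:
\[
\{t\}\times[-\eps,\eps],\qquad\{t+5+x(t)\}\times[-\eps p(t),\eps p(t)],\qquad p(0)=1 .
\]
Further filaments are copies of these with weight zero. The velocity on the first segment is $e_1$. On the second, at height $y$, it is $pe_1+V(y)e_2$, where $V(y)=\frac1{2\eps}\int_{-\eps}^\eps h(x,y-y')dy'$ is odd and $C^1$. So the segments, parametrized by following this velocity, solve \eqref{fil} provided that
\[
\dot x=p-1,\qquad\dot p=\eps^{-1}V(\eps p)=p\,\bar g .
\]
Here $\bar g$ is an average of values of $g$ on $[x-(p+1)\eps,\,x+(p+1)\eps]$. If $|x(0)|\le6\eps$, we have $1\le p\le2$ and $|x|\le1/2$ on an interval $[0,t_0]$ independent of $\eps$. The formulas for $K$ therefore apply on this interval.

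If $x(0)=-2\eps$, then $x$ and $p$ are constant. If $x(0)=6\eps$, then $x$ is nondecreasing and $\ddot x\ge\omega(x/2)\ge\omega(x)/2>0$. In this case $w=x-6\eps$ is positive for $t>0$, and $\dot w^2\ge\int_0^w\omega\ge w\omega(w)/2$ by concavity. Hence
\[
\int_0^{w(t)}\frac{dr}{\sqrt{r\omega(r)}}\ge\frac t{\sqrt2}.
\]
Since the integral converges at $0$, $w(t)$ has a positive lower bound independent of $\eps$, for each $t>0$.

Let $\eps_N\to0$ and alternate the two choices of $x(0)$. The initial currents converge to $e_2$ times the sum of the Dirac masses at $0$ and $5e_1$. At time $t$, one subsequence concentrates a unit mass at $(5+t)e_1$, while the other vanishes near that point.
\end{proof}

\subsection{The Lipschitz condition}

For a modulus $\omega$, let $\omega'$ be the left derivative and $\omega'(0)=\lim_{r\to0}\omega(r)/r\in(0,\infty]$.

\begin{theorem}\label{exB}
For every modulus $\omega$ there are a compactly supported $K\in C_b^\omega$ and global solutions of \eqref{fil} with the following properties. The filaments are smooth and closed, with weight $1/N$ and initial length $2\pi$, and $\xi_0^N\rightharpoonup0$. Moreover
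\[
\|\xi_t^N\|\ge cN\quad\text{for all }t\ge t_N,\qquad\text{where }\ \limsup_Nt_N\le C/\omega'(0).
\]
\end{theorem}

Thus, if $\omega(r)/r$ is unbounded, the mean field limit fails on every time interval. The case $\omega(r)=r$ shows that the restriction on $T$ in the first part of Theorem \ref{thmB} cannot be removed, since the limit solution $\xi=0$ is global.

\begin{proof}
Let $f(s)=\omega(\min(s,(4-s)_+))$ and $K(z)v=f(|z|)(-v_2e_1+v_1e_2)$. Take all filaments equal to $r(t)(\cos2\pi N\sigma,\sin2\pi N\sigma)$, with $r(0)=1/N$. Stokes' formula gives $\F(\xi_0^N)\le\pi/N$. By rotation and reflection symmetry, \eqref{fil} reduces to $\dot r=NrH(r)$, where
\[
H(r)=-\int_0^{2\pi}f\big(2r\sin\tfrac\vartheta2\big)\cos\vartheta\,d\vartheta=2\int_0^{\pi/2}\Big[f\big(2r\cos\tfrac\vartheta2\big)-f\big(2r\sin\tfrac\vartheta2\big)\Big]\cos\vartheta\,d\vartheta .
\]
The function $H$ is continuous, and $H(3)\le0$. By concavity, $H(r)\ge cr\omega'(2r)>0$ for $0<r\le1$. So there is a global nondecreasing solution which reaches $1$ at a time $t_N$ and then stays in $[1,3]$. For any fixed $r_0\in(0,1)$,
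\[
t_N\le\frac1{cN}\int_{1/N}^1\frac{dr}{r^2\omega'(2r)}\le\frac1{c\,\omega'(2r_0)}+O(1/N).
\]
Letting $r_0\to0$ gives the bound on $t_N$. For $t\ge t_N$, testing $\xi^N_t$ against a fixed compactly supported field equal to $-x_2e_1+x_1e_2$ on $B(0,4)$ gives $2\pi Nr(t)^2\ge2\pi N$.
\end{proof}

\subsection{Blow-up and the size of the cut-off}

\begin{theorem}\label{exC}
Let $d\ge3$.

i) There are $K_*\in C_c^\infty$ and a closed $C^1$ curve $\gamma_*$ with $\lambda_{\gamma_*}(B(x,r))\le Cr$, whose length under \eqref{fil}, with $N=1$ and unit weight, tends to infinity at a finite time $T_1$.

ii) Let $1<a<d$, $K\in\K_0(L)$ and $0<\delta_N\to0$. After increasing $L$, there is an admissible cut-off $K_N$, equal to $K$ outside $B(0,20\delta_N)$, and there are well distributed closed filaments of weight $1/N$, such that
\[
\xi_0^N\rightharpoonup0,\qquad T^N_*=T_1N\delta_N^{a-1}.
\]
\end{theorem}

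In ii) we have $T_*=\infty$, while $T^N_*$ is comparable to $1/\kappa_N$. Both conditions of Corollary \ref{spread} are therefore necessary in this class. If $\kappa_N\not\to0$ the limit fails on some interval, and if $\kappa_N$ is unbounded it fails on every interval.

\begin{proof}
\textbf{Step 1} (the curve). We work in $\R^3\subset\R^d$. Let $Q(\ell,h)$ be the boundary of the square $[-\ell,\ell]^2\times\{h\}$, oriented counterclockwise. The curve $\gamma_*$ descends the arc $h\mapsto(h^2,h^2,h)$ from $h=1$ to $h=0$. At each height $1/j$ it goes once around $Q(j^{-2},1/j)$. It then returns along the arc, so that
\[
[\gamma_*]=\sum_{j\ge1}[Q(j^{-2},1/j)].
\]
The $j$-th square and the following piece of arc have length $O(j^{-2})$. Running through them in a parameter interval of length $cj^{-3/2}$, with zero speed at the corners, gives a $C^1$ parametrization.

The perimeter of each square is at most $16$ times its vertical distance to the next one. Hence the squares meeting a ball of radius $r$, with at most one exception, have total length at most $32r$. The exceptional square and the arc contribute at most $Cr$ to the ball. This proves the bound on $\lambda_{\gamma_*}$.

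\textbf{Step 2} (blow-up). Choose $K_*$ supported in $B(0,20)$ with
\[
K_*(z)v=v_2\cos z_1\,e_1-v_1\cos z_2\,e_2\qquad\text{on }B(0,10).
\]
Let $W(x)=\sin x_1\,e_1+\sin x_2\,e_2$, with flow $\Phi_s$. The box $[-\pi,\pi]^2\times[0,1]$ is invariant under $\Phi_s$ and has diameter less than $10$. For $x$ and $Q(\ell,h)$ in this box, integration over the four sides gives
\[
K_**[Q(\ell,h)](x)=4\ell\sin\ell\;W(x).
\]
The map $\Phi_s$ sends $Q(j^{-2},1/j)$ to $Q(\ell_j(s),1/j)$, where $\ell_j(s)\in(0,\pi)$ and $\tan(\ell_j(s)/2)=e^s\tan(j^{-2}/2)$. Therefore $\Phi_{s(t)}\circ\gamma_*$ solves \eqref{fil} if
\[
\dot s=S(s):=4\sum_j\ell_j(s)\sin\ell_j(s),\qquad s(0)=0 .
\]
The series has positive terms and converges locally uniformly. For $e^{s/2}\le j\le2e^{s/2}$ we have $\tan(\ell_j(s)/2)\in[1/8,1]$. Thus both $S(s)$ and the length of the curve are at least $ce^{s/2}$, and $s$ blows up in finite time. This proves i).

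\textbf{Step 3} (scaling). Write $\delta=\delta_N$. Let $\chi\in C_c^\infty(B(0,20))$ equal $1$ on $B(0,10)$, and put
\[
K_N(z)=\delta^{1-a}K_*(z/\delta)+(1-\chi(z/\delta))K(z).
\]
Summing the increments $K(2^nz)-K(2^{n+1}z)$ shows that $|K(z)|\le C|z|^{1-a}$ for $|z|\le1$. It follows that $|K_N|+|DK_N|\le Ck_\delta$ and $|K_N-K|\le C\delta k_0$, so the cut-off is admissible.

Let the first filament be $\delta\gamma_*$ and let the others be constant curves, which carry no current. Then \eqref{S} holds by Step 1, and $\M(\xi_0^N)\le C\delta/N$. The first filament evolves as $\delta\,\Phi_{s(\kappa t)}\circ\gamma_*$ with $\kappa=\delta^{1-a}/N$, and so it blows up at time $T_1/\kappa$.
\end{proof}

\end{document}
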